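\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{introthm}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\DCoh}{\mathrm{D}^{\mathrm b}_{\mathrm{coh}}}
\newcommand{\ds}{d_{\mathrm{slice}}}
\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}\newcommand{\bS}{\mathbb S}
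\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\fB}{\mathfrak B}\newcommand{\fE}{\mathfrak E}

\begin{document}

\title{Polarizable decompositions of minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every simply connected surface with $p_g=0$, a quasi-convergent path leads from a geometric stability condition to the decomposition $\langle\cO^\perp,\cO\rangle$. Polarizable semiorthogonal decompositions therefore exist on varieties with ample canonical bundle. Among non-ruled surfaces with residually finite fundamental group, such paths exist exactly for those homeomorphic to a rational surface. We also show that a general Dolgachev surface has a polarizable decomposition with ten factors.
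\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Bondal and Orlov \cite{BO}, semiorthogonal decompositions of $\DCoh(X)$ have been regarded as a homological counterpart of the steps of the minimal model program for $X$. Blow-ups and projective bundles fit this picture well. Other decompositions have no birational explanation. The basic example is
\begin{equation}\label{E:basic}
\DCoh(S)=\langle\cO_S^\perp,\cO_S\rangle ,
\end{equation}
which exists on any surface with $p_g=q=0$, even if $K_S$ is ample. On the determinantal Barlow surface one can go on removing line bundles until only a phantom is left \cite{BGKS}.

Halpern-Leistner \cite{NMMP} has proposed, as a guiding principle, that noncommutative birational geometry should concern only \emph{polarizable} decompositions: those in which each factor carries a Bridgeland stability condition. Halpern-Leistner, Jiang and Robotis \cite{HLJR} showed that these are the decompositions obtained from suitable \emph{quasi-convergent} paths of stability conditions. Polarizability excludes phantom factors. One would like to know whether it also excludes decompositions such as \eqref{E:basic} on minimal varieties, at least when the path lies in the component $\Stab^\dagger(S)$ that contains the geometric stability conditions.

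The purpose of this paper is to answer this question for surfaces. The answer is negative, and it is governed by topology.

\begin{introthm}[= Theorem \ref{T:existence}]\label{T:one}
Let $S$ be a simply connected smooth projective complex surface with $p_g=0$. There is a quasi-convergent path in $\Stab^\dagger(S)$ that starts at a geometric stability condition and whose semiorthogonal decomposition is \eqref{E:basic}. In particular, $\cO_S^\perp$ admits a stability condition with the support property for its full numerical Grothendieck group.
\end{introthm}

This applies to all Dolgachev surfaces and to all simply connected surfaces of general type with $p_g=0$. Taking products with curves, we obtain in every dimension $n\ge2$ a variety with ample canonical bundle and a nontrivial polarizable decomposition (Corollary \ref{C:products}).

Theorem \ref{T:one} has a converse. To disregard the factors created by blowing up points, say that a quasi-convergent path \emph{splits the generic point} if at least two factors of its decomposition contain an object whose support is all of $S$.

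\begin{introthm}[= Theorem \ref{T:converse} + Corollary \ref{C:homeo}]\label{T:two}
Let $S$ be a smooth projective complex surface that is not birationally ruled over a curve of positive genus.
\begin{enumerate}
\item If a quasi-convergent path in $\Stab^\dagger(S)$ splits the generic point, then $p_g(S)=0$ and $S$ has no nontrivial connected finite \'etale cover.
\item If $\pi_1(S)$ is residually finite, such a path exists if and only if $S$ is homeomorphic, as an oriented manifold, to a rational surface.
\end{enumerate}
\end{introthm}

The minimal model program would suggest ``$S$ is rational'' in (2). Our last result shows that the discrepancy is not confined to a single exceptional object. It is proved by a different, algebraic method.

\begin{introthm}[= Theorem \ref{T:dolgachev}]\label{T:three}
Let $p,q\ge2$ be coprime and let $S$ be a general Dolgachev surface of type $(p,q)$. There is a polarizable decomposition
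\[
\DCoh(S)=\langle\cR,L_1,\dots,L_9\rangle ,
\]
where the $L_i$ are pairwise orthogonal line bundles and $\cR$ has numerical rank $3$.
\end{introthm}

Thus this minimal surface of Kodaira dimension one decomposes in the same pattern as the blow-up of $\bP^2$ in nine points.

\begin{rem}
Our paths are not solutions of the quantum differential equation, and the theorems do not contradict the conjectures of \cite{NMMP} about those solutions. They show that polarizability and quasi-convergence cannot replace that equation. We do not know whether Theorem \ref{T:two} holds in other components of $\Stab(S)$. In Theorem \ref{T:three} the support property on $\cR$ is established for a lattice of rank two, and no claim is made about $\Stab^\dagger(S)$.
\end{rem}

The proof of Theorem \ref{T:one} has two parts. In Section \ref{S:light} we show that a stable exceptional object that is sufficiently light compared with all other stable objects can be split off by letting its central charge spiral into the origin. In Section \ref{S:surfaces} we use Hermite--Einstein metrics to show that $\cO_S$ can be made this light when $S$ is simply connected. Section \ref{S:dolgachev} is independent of both.

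\subsection*{Related work}

Haiden and Wu \cite{HW} showed that polarizable decompositions need not satisfy the Jordan--H\"older property. Karube \cite{Karube} constructed quasi-convergent paths for blow-ups of surfaces. The idea that massless objects give stability conditions on quotient categories is developed in \cite{Woolf,BPPW}. For $\bP^2$, the passage from geometric to algebraic stability conditions near an exceptional bundle is due to Li \cite{LiP2}. We use the mass-Hom bounds of \cite{HLR}, which were proved for surfaces in \cite{LLL}.

Proposition \ref{P:gap} is an instance of a conjecture of Fu, Li and Zhao \cite{FLZ} on the Le Potier function of regular surfaces; Dell \cite{Dell} showed that the conjecture fails without a hypothesis on $\pi_1$. Lemma \ref{L:flat} is in the spirit of \cite{Polishchuk,DHL}. The heart in Section \ref{S:dolgachev} is an orbifold variant of constructions of Toda \cite{Toda} and Tramel--Xia \cite{TX}.

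\subsection*{Notation and conventions}

We work over $\bC$. We use the terminology of \cite{HLJR}, in particular the definition of quasi-convergence \cite[Def.~2.8]{HLJR} and the associated decomposition \cite[Thm.~1(2)]{HLJR}. Stability conditions satisfy the support property with respect to some lattice of finite rank. The notation $\Stab(X)$ is reserved for the case where this lattice is the numerical Grothendieck group $\Lambda$ of $X$. We write $\bS$ for the Serre functor, $L^\perp=\{F:\RHom(L,F)=0\}$, and
\[
\ds(\sigma,\tau)=\sup_{F\ne0}\ \max_\pm|\phi^\pm_\sigma(F)-\phi^\pm_\tau(F)| .
\]
The \emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan (HN) factors.

\section{Semiorthogonal decompositions from light objects}\label{S:light}

\subsection{Preliminaries on paths}

Let $X$ be a smooth projective variety. We use the following standard consequences of the support property \cite{Br07,Br08,Bayer}.
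\begin{enumerate}
\item For a fixed object, stability is an open condition on $\Stab(X)$ and semistability is a closed one.
\item Over a compact subset of $\Stab(X)$, the stable factors of a fixed object have only finitely many classes.
\item If a path of central charges lifts to $\Stab(X)$ over $[0,T)$, and the support property holds there with a uniform constant, then the lift extends past $T$.
\end{enumerate}

\begin{lem}\label{L:speed}
Let $\sigma_t$, $t\in[t_0,t_1]$, be a path in $\Stab(X)$ whose central charge $Z_t$ is $C^1$, let $g$ be a continuous function, and let $F\neq0$. Suppose that for each $t$ some $\sigma_t$-stable factor $E_t$ of $F$ of phase $\phi_t^+(F)$ satisfies
\[
\bigl|\Im\bigl(\dot Z_t(E_t)/Z_t(E_t)\bigr)\bigr|\le\pi g(t).
\]
Then $|\phi^+_{t_1}(F)-\phi^+_{t_0}(F)|\le\int_{t_0}^{t_1}g$. The same holds for $\phi^-$.
\end{lem}

\begin{proof}
The objects $E_t$ have finitely many classes $v$. Locally, $\phi_t^+(F)$ is therefore a continuous selection from finitely many $C^1$ branches of the functions $\frac1\pi\arg Z_t(v)$, so it is Lipschitz. All but countably many $t$ are accumulation points of $\{s:[E_s]=[E_t]\}$. At such a $t$ the derivative of $\phi_t^+(F)$, if it exists, is $\frac1\pi\Im(\dot Z_t(E_t)/Z_t(E_t))$.
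\end{proof}

\subsection{Winding an exceptional object}

\begin{setup}\label{S:setup}
Let $L\in\DCoh(X)$ be exceptional, with $L^\perp\ne0$. Choose objects $G_1,\dots,G_k$ whose classes span $\Lambda$, with $G_1=L$ and $G_2=\bS^{-1}L$, and put
\[
N(F)=\sum_{j}\sum_{i\in\bZ}\dim\Hom(G_j,F[i]).
\]
The function $N$ is invariant under shifts and subadditive in exact triangles. It bounds the total dimensions of $\RHom(L,F)$ and $\RHom(F,L)$, and it bounds the norm $\|[F]\|=\sum_j|\chi(G_j,F)|$. In particular, $N(F)\ge1$ if $[F]\neq0$.
\end{setup}

\begin{defn}
Let $\sigma=(Z,\cP)\in\Stab(X)$. A $\sigma$-stable object is \emph{heavy} if it is not a shift of $L$. We set
\[
\kappa(\sigma)=\sup\{N(E)/|Z(E)|:E\text{ heavy}\}\in(0,\infty].
\]
\end{defn}

Put $c=2(1+N(L))$ and $b=8\log(2c)>\pi$. Given $Z$, consider the path
\begin{equation}\label{E:spiral}
Z_t=Z+\bigl(e^{(i\pi-b)t}-1\bigr)\,Z(L)\,\chi(L,-),\qquad t\ge0 .
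\end{equation}
It is constant on $L^\perp$, and $Z_t(L)=e^{(i\pi-b)t}Z(L)$ traces a spiral of length at most $2|Z(L)|$.

\begin{prop}\label{P:wind}
Suppose that $L$ is $\sigma$-stable and that
\begin{equation}\label{E:light}
c\,\kappa(\sigma)\,|Z(L)|\le 1/8 .
\end{equation}
Then \eqref{E:spiral} lifts to a path $\sigma_\bullet:[0,\infty)\to\Stab(X)$ starting at $\sigma$, along which $L$ is stable. Moreover, $\kappa(\sigma_t)\le c^{j+1}\kappa(\sigma)$ for $t\in[j/8,(j+1)/8]$.
\end{prop}

\begin{proof}
It is enough to treat $t\in[0,1/8]$. Indeed, $ce^{-b/8}=1/2$, so $\sigma_{1/8}$ will again satisfy \eqref{E:light}, and we may repeat the argument. Write $\kappa=\kappa(\sigma)$ and $z=|Z(L)|$.

\medskip
\emph{An a priori estimate}: Suppose that $\sigma_t$ is defined, that $L$ is $\sigma_t$-stable, and that $\ds(\sigma,\sigma_t)\le1/4$. We claim that $\kappa(\sigma_t)\le c\kappa$.

Let $E$ be heavy for $\sigma_t$. The phases of its $\sigma$-stable factors lie in an interval of length $1/2$. These factors are therefore $m\ge0$ copies of a single shift $L'$ of $L$, together with heavy objects $F_1,\dots,F_n$. Since $L'$ has no self-extensions, $n\geq1$. Put $h=\sum N(F_j)$.

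The complex $\RHom(L',E)$ has a filtration with $m$ graded pieces equal to $\bC$ in degree zero, and the other pieces have total dimension at most $h$. Hence $\dim\Hom(L',E)\ge m-h$, and likewise $\dim\Hom(E,L')\ge m-h$. Non-isomorphic $\sigma_t$-stable objects cannot have nonzero maps in both directions. So $m\le h$, and
\[
N(E)\le h+mN(L)\le ch/2 .
\]
On the other hand,
\[
|Z(E)|\ge\cos(\pi/4)\sum_j|Z(F_j)|\ge\frac{h}{\sqrt2\,\kappa},
\qquad
|Z_t(E)-Z(E)|\le2zN(E)\le\frac{h}{8\kappa}.
\]
Thus $|Z_t(E)|\ge h/(2\kappa)$, which proves the claim.

\medskip
\emph{Continuation}: Let $T\in(0,1/8]$ be the supremum of the times up to which the three assumptions of the estimate hold. For $t<T$ the phase of $L$ moves with speed one, and every heavy $E$ satisfies
\begin{equation}\label{E:heavyspeed}
|\dot Z_t(E)/Z_t(E)|\le\kappa(\sigma_t)\,|\dot Z_t(L)| .
\end{equation}
By Lemma \ref{L:speed},
\[
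\ds(\sigma,\sigma_t)\le t+\frac{2c\kappa z}{\pi}\le\frac18+\frac1{4\pi}<\frac14 .
\]
The estimate also gives the support property on $[0,T)$ with a uniform constant, so the lift extends past $T$.

The object $L$ is $\sigma_T$-semistable. If it were not stable, it would have a stable factor $E$ with $|Z_T(E)|<|Z_T(L)|\le z$. This $E$ is stable and heavy for $t$ slightly smaller than $T$. So $1\le N(E)\le c\kappa|Z_T(E)|\le1/8$, which is absurd. The three assumptions therefore hold in a neighborhood of $T$, and $T=1/8$.
\end{proof}

\begin{thm}\label{T:light}
The path of Proposition \ref{P:wind} is quasi-convergent, and its semiorthogonal decomposition is $\langle L^\perp,L\rangle$. For $t\gg0$, $\sigma_t$ restricts to a stability condition on $L^\perp$ that is independent of $t$.
\end{thm}

\begin{proof}
Since $\RHom(L,\bS L)=\bC$, there is an exact triangle $L\to\bS L\to\zeta$ with $\zeta\in L^\perp$. If $\zeta\ne0$, a stable subobject of its first HN factor maps nontrivially to $\zeta$, so it is heavy. By \eqref{E:heavyspeed} and Lemma \ref{L:speed},
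\[
|\phi_t^+(\zeta)-\phi_0^+(\zeta)|\le\frac1\pi\sum_{j\ge0}c^{j+1}\kappa(\sigma)\cdot2e^{-bj/8}|Z(L)|<\infty .
\]
As $\phi_t(L)=\phi_0(L)+t$, we can choose $T$ with $\phi_T(L)>\phi_T^+(\zeta)$. If $\zeta=0$, any $T$ will do.

\medskip
\emph{Restriction to $L^\perp$}: Let $E$ be heavy for $\sigma_T$. If $\phi_T(E)<\phi_T(L)$, then $\Hom(L,E)=0$. Otherwise $\Hom(E,L)=0=\Hom(E,\zeta)$, so again $\Hom(L,E)=\Hom(E,\bS L)^*=0$. Applying this to all shifts of $E$ gives $E\in L^\perp$.

Conversely, if $F\in L^\perp$, its first stable factor is heavy, and the cone of this factor in $F$ lies in $L^\perp$. By induction all stable factors of $F$ are heavy. So $\sigma_T$ restricts to a stability condition $\tau$ on $L^\perp$.

\medskip
\emph{The path for $t\ge T$}: For heavy $E$ we now have $\RHom(E,\bS L)=0$, so $\Hom(E,L[k+1])=\Hom(E,\zeta[k])$. Consequently
\begin{equation}\label{E:noext}
\Hom(E,L[k+1])=0\quad\text{whenever}\quad\phi_T(E)\ge\phi_T(L[k]).
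\end{equation}
For $t\ge T$, let $\cP_t(\phi)$ consist of the direct sums of $\tau$-semistable objects of phase $\phi$ and of objects $L[k]$ with $\phi_0(L)+t+k=\phi$. There are no maps from larger to smaller phase, by semiorthogonality and \eqref{E:noext}. Every object has a filtration whose first factors are shifts of $L$ and whose remaining factors are $\tau$-stable, each group being ordered by phase. By \eqref{E:noext}, adjacent factors $L[k]$ and $E$ form a split extension unless $L[k]$ has the larger phase. Reordering therefore produces HN filtrations.

So $(Z_t,\cP_t)$ is a continuous path of stability conditions. It equals $\sigma_t$ by uniqueness of lifts.

\medskip
\emph{Quasi-convergence}: The limit semistable objects are the $\tau$-semistable objects and the objects $L[k]^{\oplus m}$. The filtration above, before reordering and with factors of equal phase grouped together, is a limit HN filtration. The function $\ell_t=\log m_t+i\pi\phi_t$ is eventually constant on objects of the first kind, and equals $(i\pi-b)t$ plus a constant on those of the second kind. Both conditions of \cite[Def.~2.8]{HLJR} follow, and the associated decomposition is $\langle L^\perp,L\rangle$.
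\end{proof}

\section{Paths on surfaces}\label{S:surfaces}

Let $S$ be a smooth projective surface with an ample divisor $H$. We write $r$ for the rank, $d=H\cdot c_1$, and $\mu=d/r$.

\subsection{Almost flat bundles}

In this subsection, pointwise norms of bundle maps are Hilbert--Schmidt norms unless stated otherwise, and $\|\cdot\|$ is the $L^2$ norm. The letter $C$ denotes constants that do not depend on the bundle or on its rank.

\begin{lem}\label{L:frame}
Let $M$ be a closed simply connected Riemannian manifold. For every Hermitian vector bundle $E$ of rank $r$ with a unitary connection of curvature $F$, there is a smooth bundle map $A:M\times\bC^r\to E$ of operator norm at most one such that
\[
\|\nabla A\|+\|1-AA^*\|\le C\|F\| .
\]
\end{lem}

\begin{proof}
Put $\delta=\|F\|$. Fix a finite cover of $M$ by small strongly convex balls $U_i$. Its nerve is simply connected. If $U$ is one of the sets $U_i$ or $U_{ij}=U_i\cap U_j$, and $\gamma_{yx}$ is the geodesic from $y$ to $x$, the segment inequality \cite[Thm.~2.11]{CC} gives
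\begin{equation}\label{E:segment}
\int_{U\times U}\int_0^1f(\gamma_{yx}(s))\,ds\,dx\,dy\le C\int_Uf\qquad\text{for all }f\ge0 .
\end{equation}

Radial parallel transport from $y\in U_i$ defines a unitary frame $g$ on $U_i$ with
\[
|\nabla g|(x)\le C\int_0^1|F|(\gamma_{yx}(s))\,ds .
\]
By \eqref{E:segment} with $f=|F|^2$, a suitable choice of $y$ gives a frame $g_i$ with $\|\nabla g_i\|\le C\delta$.

The transition functions $g_{ij}=g_i^*g_j$ then satisfy $\|dg_{ij}\|\le C\delta$. By \eqref{E:segment} with $f=|dg_{ij}|^2$, some value $u_{ij}\in U(r)$ of $g_{ij}$ satisfies $\|g_{ij}-u_{ij}\|\le C\delta$ on $U_{ij}$. We may take $u_{ji}=u_{ij}^{-1}$. Integrating the cocycle relation over a nonempty triple intersection gives $|u_{ij}u_{jk}u_{ki}-1|\le C\delta$.

After multiplying the $g_i$ by constant unitary matrices, we may assume that $u_{ij}=1$ on the edges of a fixed spanning tree of the nerve. Since the nerve is simply connected, each remaining edge is, in the free group on these edges, a fixed product of conjugates of boundaries of triangles. The Hilbert--Schmidt distance on $U(r)$ is bi-invariant, so $|u_{ij}-1|\le C\delta$ for all edges. Hence $\|g_i-g_j\|\le C\delta$ on $U_{ij}$.

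Take a partition of unity $\rho_i$ and put $A=\sum\rho_ig_i$. On $U_j$ we have
\[
A-g_j=\sum_i\rho_i(g_i-g_j),\qquad\nabla A=\sum_i\rho_i\nabla g_i+\sum_id\rho_i\otimes(g_i-g_j),
\]
and $|1-AA^*|\le2|A-g_j|$. The lemma follows.
\end{proof}

\begin{prop}\label{P:gap}
Suppose that $S$ is simply connected and $p_g=0$. There is $\epsilon\in(0,1)$ such that $\cO_S$ is the only $\mu$-stable torsion-free sheaf $E$ with $|\mu(E)|<\epsilon$ and $\ch_2(E)>-\epsilon\,r(E)$.
\end{prop}

\begin{proof}
It suffices to treat locally free $E$. In general the double dual satisfies the same inequalities, so $E$ is then an ideal sheaf of colength less than $\epsilon$.

Fix a K\"ahler form in the class $H$. By Donaldson's theorem \cite{Donaldson}, $E$ has a Hermite--Einstein metric. The contraction $\widehat F$ of its curvature with the K\"ahler form is a scalar of absolute value at most $C\epsilon$. By Chern--Weil theory,
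\[
\|F\|^2=\|\widehat F\|^2-8\pi^2\ch_2(E)\le C\epsilon r .
\]
In particular $|K_S\cdot c_1(E)|\le C\|\tr F\|\le C\sqrt\epsilon\,r$. Since $\chi(\cO_S)=1$, Riemann--Roch gives
\begin{equation}\label{E:RR}
\chi(E)\ge(1-C\sqrt\epsilon)\,r .
\end{equation}

Next we bound $m=h^2(E)$. Let $s_1,\dots,s_m$ be an orthonormal basis of $H^0(E^\vee\otimes K_S)$. The contracted curvature of $E^\vee\otimes K_S$ has operator norm at most $C$. So the Bochner formula gives $\Delta|s|^2\ge-C|s|^2$ for holomorphic sections $s$, where $\Delta=\operatorname{div}\operatorname{grad}$. By the mean value inequality, $\sup|s|\le C\|s\|$. In other words, evaluation at any point $x$ has operator norm at most $C$. Hence
\begin{equation}\label{E:bergman}
\sum_j|Bs_j(x)|^2\le C|B|^2
\end{equation}
for every linear map $B$ from the fiber at $x$ to a Hermitian vector space.

Let $A$ be given by Lemma \ref{L:frame} for $E^\vee$. Each $A^*s_j$ is a smooth section of $K_S^{\oplus r}$, and $\bar\partial(A^*s_j)=(\nabla^{0,1}A^*)s_j$. Because $H^0(K_S)=0$, we have $\|u\|\le C\|\bar\partial u\|$ for all smooth sections $u$ of $K_S$. Using \eqref{E:bergman}, we obtain
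\[
m=\sum_j\|s_j\|^2\le2\sum_j\|A^*s_j\|^2+2\sum_j\|(1-AA^*)s_j\|^2
\le C\bigl(\|\nabla A\|^2+\|1-AA^*\|^2\bigr)\le C\epsilon r .
\]
Together with \eqref{E:RR}, this shows that $H^0(E)\ne0$ if $\epsilon$ is small. The same argument applies to $E^\vee$, so $\mu(E)=0$. A nonzero map $\cO_S\to E$ of stable bundles of equal slope is an isomorphism.
\end{proof}

\subsection{Making the structure sheaf light}

Let $\cB$ be the tilt of $\Coh(S)$ at slope zero. Its objects are the complexes $E$ in degrees $-1,0$ such that $H^{-1}(E)$ is torsion-free with HN slopes $\le0$, and the torsion-free quotient of $H^0(E)$ has HN slopes $>0$. For $a>0$ put
\[
Z_a=-\ch_2+\,a\,r+i\,d .
\]
We use the following known results.
\begin{enumerate}
\item[(a)] The pairs $\sigma_a=(Z_a,\cB)$ form a continuous family of geometric stability conditions in $\Stab(S)$ \cite{Br08,AB,BMS}. The geometric stability conditions form a connected set \cite{Dell}, and $\Stab^\dagger(S)$ denotes the component containing them.
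\item[(b)] Suppose that $E\in\cB$ has $d(E)>0$ and $r(E)\ne0$, and is $\sigma_a$-semistable for all $a\gg0$. Then either $E$ is a $\mu$-semistable torsion-free sheaf, or $H^{-1}(E)$ is such a sheaf and $H^0(E)$ has finite length \cite[Lem.~2.7]{BMS}.
\item[(c)] Each $\sigma_a$ has a mass-Hom bound: for every object $G$ there is a constant $C_{G,a}$ with $\dim\Hom(G,F)\le C_{G,a}\,m_{\sigma_a}(F)$ for all $F$ \cite[Prop.~7.6]{LLL}.
\end{enumerate}
The stable objects of phase one are the simple objects of $\{E\in\cB:d(E)=0\}$. These are the skyscraper sheaves and the objects $F[1]$ with $F$ a $\mu$-stable bundle of slope zero. In particular, $\cO_S$ is $\sigma_a$-stable for all $a$.

\begin{lem}\label{L:box}
Let $S$ and $\epsilon$ be as in Proposition \ref{P:gap}, and put $\Omega=\{(x,y):|x|<\epsilon,\ y>-\epsilon\}$. If $E$ is $\sigma_a$-stable for some $a>0$, has nonzero rank, and is not a shift of $\cO_S$, then
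\[
\xi(E):=\bigl(d(E)/r(E),\ \ch_2(E)/r(E)\bigr)\notin\Omega .
\]
\end{lem}

\begin{proof}
We may assume that $E\in\cB$, and we use induction on the integer $d(E)\ge0$. The case $d(E)=0$ is Proposition \ref{P:gap}. Let $d(E)>0$.

Suppose first that $E$ is $\sigma_{a'}$-stable for all $a'\ge a$. By (b), $\xi(E)$ is equal to, or vertically below, $\xi(F)$ for a $\mu$-semistable torsion-free sheaf $F$ of nonzero slope. Applying Proposition \ref{P:gap} to the $\mu$-stable factors of $F$ gives the claim.

Otherwise $E$ is strictly semistable for some $a'>a$, with stable factors $E_j$ satisfying $0<d(E_j)<d(E)$. Equality of phases means that $\xi(E)$ and the $\xi(E_j)$, when defined, lie on one non-vertical line through $(0,a')$. This line meets $\Omega$ over an interval $x_-<x<x_+$ containing $0$. We have
\[
d(E_j)\ge x_+r(E_j)\qquad\text{and}\qquad d(E_j)\ge x_-r(E_j).
\]
Indeed, each inequality is trivial if its right side is nonpositive, and holds by induction otherwise. Summing over $j$ gives the same inequalities for $E$, so $\xi(E)\notin\Omega$.
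\end{proof}

\begin{thm}\label{T:existence}
Suppose that $S$ is simply connected and $p_g=0$. For all small $a>0$ there is a quasi-convergent path starting at $\sigma_a$ with decomposition $\langle\cO_S^\perp,\cO_S\rangle$. It eventually restricts to a numerical stability condition on $\cO_S^\perp$ with the full support property.
\end{thm}

\begin{proof}
Take $L=\cO_S$ in Setup \ref{S:setup}. Since $|Z_a(\cO_S)|=a$, by Theorem \ref{T:light} it suffices to bound $\kappa(\sigma_a)$ for $0<a\le a_0:=\epsilon/4$.

Let $E$ be heavy for $\sigma_a$. By Lemma \ref{L:box},
\[
\epsilon|r(E)|\le\max\{|d(E)|,|\ch_2(E)|\}\le|Z_a(E)|+a|r(E)| ,
\]
so $|r(E)|\le2|Z_a(E)|/\epsilon$. As $\partial_aZ_a=r$ and the phase of $\cO_S$ is constant, Lemma \ref{L:speed} gives $\ds(\sigma_a,\sigma_{a_0})\le2a_0/(\pi\epsilon)<1/4$. Therefore
\[
m_{\sigma_{a_0}}(E)\le\sqrt2\,|Z_{a_0}(E)|\le\sqrt2\,\bigl(|Z_a(E)|+a_0|r(E)|\bigr)\le3\,|Z_a(E)| .
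\]

It remains to see that $N\le C\,m_{\sigma_{a_0}}$ for some constant $C$. By subadditivity we need only consider a $\sigma_{a_0}$-semistable object $F$. By Serre duality, $\Hom(G_j,F[i])\ne0$ forces $\phi^-(G_j)\le\phi(F)+i\le\phi^+(\bS G_j)$. So only a bounded number of terms contribute to $N(F)$, and each is controlled by (c).
\end{proof}

\begin{cor}\label{C:products}
For every $n\ge2$ there is a smooth projective $n$-fold with ample canonical bundle whose derived category has a nontrivial polarizable semiorthogonal decomposition.
\end{cor}

\begin{proof}
Some deformations of the Barlow surface have ample canonical bundle \cite{CL}, which settles $n=2$. It now suffices to show that if $\DCoh(X)=\langle\cC_1,\cC_2\rangle$ is polarizable and $Y$ is a smooth projective curve, then the induced decomposition of $\DCoh(X\times Y)$ is polarizable.

After a small deformation, the stability conditions on the $\cC_i$ have rational central charges. Let $\cA_i$ be their hearts. For $m\gg0$ they glue to a rational stability condition with heart $\cA=\cA_1\oplus\cA_2[-m]$ \cite[\S3]{HLJR}. Liu \cite{Liu} constructs from it a stability condition on $X\times Y$ whose heart is a tilt of the heart
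\[
\cA_Y=\{E:\mathrm{pr}_{X*}(E\otimes\cO_Y(k))\in\cA\text{ for }k\gg0\}.
\]
An object lies in $\cA_Y$ if and only if both of its semiorthogonal components do. So $\cA_Y$ is generated by hearts $\cA_{1,Y}$ and $\cA_{2,Y}[-m]$ on the two factors, where the $\cA_{i,Y}$ do not depend on $m$.

By \cite[Prop.~3.2]{HLJR}, $\Hom^{\le2}(\cA_{1,Y},\cA_{2,Y}[-m])=0$ for $m\gg0$. Then every object of a tilt of $\cA_Y$ is the direct sum of its two components. In particular this holds for semistable objects, so Liu's stability condition restricts to both factors.
\end{proof}

\subsection{The obstruction from \'etale covers}

\begin{lem}\label{L:flat}
Let $f:S'\to S$ be a finite \'etale Galois cover of degree $n$, and let $V=f_*\cO_{S'}$. For every $(Z,\cP)\in\Stab^\dagger(S)$ and every $\phi$, one has $V\otimes\cP(\phi)\subset\cP(\phi)$.
\end{lem}

\begin{proof}
We have $V^\vee\cong V$, $V\otimes V\cong V^{\oplus n}$, and $Z(V\otimes-)=nZ$. Let $E\in\cP(\phi)$, and let $A\to V\otimes E\to B$ be the triangle in which $A$ is the first HN factor. We claim that $V\otimes E\in\cP(\phi)$ provided that $E$, $A$, $B$, $V\otimes A$ and $V\otimes B$ all lie in one heart $\cP(\theta,\theta+1]$.

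Indeed, $V\otimes A$ is then a subobject of $(V\otimes E)^{\oplus n}$ of phase $\phi(A)=\phi^+(V\otimes E)$, so it is semistable. Since $\Hom(V\otimes A,E)=\Hom(A,V\otimes E)\ne0$, we get $\phi^+(V\otimes E)\le\phi$. As $V\otimes E$ has phase $\phi$, it is semistable.

The functor $V\otimes-$ preserves slopes and $\mu$-semistability, so it preserves $\cB$. By the claim, the lemma holds for $\sigma_a$. The locus where it holds is closed. To see that it is open, let $\sigma'$ lie in this locus and let $\sigma=(Z,\cP)$ satisfy $\ds(\sigma,\sigma')<1/20$. Then $V\otimes-$ enlarges intervals of $\sigma$-phases by at most $1/10$ at each end, and the claim applies with $\theta=\phi-1/2$.
\end{proof}

\begin{thm}\label{T:converse}
Suppose that $S$ is not birationally ruled over a curve of positive genus, and that a quasi-convergent path in $\Stab^\dagger(S)$ splits the generic point. Then $p_g(S)=q(S)=0$, and $S$ has no nontrivial connected finite \'etale cover.
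\end{thm}

\begin{proof}
Grouping the factors, we obtain $\DCoh(S)=\langle\cC_1,\cC_2\rangle$, where each $\cC_i$ contains an object with support $S$. Let $f:S'\to S$ be a connected finite \'etale Galois cover of degree $n\geq1$. By Lemma \ref{L:flat}, the functor $f_*f^*=V\otimes-$ preserves HN filtrations and phases along the path. It therefore preserves each $\cC_i$.

It follows by adjunction that the thick subcategories generated by $f^*\cC_1$ and $f^*\cC_2$ are semiorthogonal. They form a decomposition of $\DCoh(S')$, because every object $F$ is a summand of $f^*f_*F$. By a theorem of Kawatani and Okawa \cite{KO}, in any decomposition with two factors one factor is supported on the base locus of the canonical system. Hence $p_g(S')=0$ for every such $S'$, including $S$ itself.

If $q(S)>0$, the minimal model of $S$ is a free quotient of a product of two curves of positive genus \cite[Thm.~VI.13]{Beauville}. This gives a cover $S'$ with $p_g>0$, a contradiction. So $q(S)=0$, and $n=n\chi(\cO_S)=\chi(\cO_{S'})\le1$.
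\end{proof}

\begin{cor}\label{C:homeo}
Suppose that $S$ is not birationally ruled over a curve of positive genus, and that $\pi_1(S)$ is residually finite. The following are equivalent:
\begin{enumerate}
\item some quasi-convergent path in $\Stab^\dagger(S)$ splits the generic point;
\item $S$ is simply connected and $p_g=0$;
\item $S$ is homeomorphic, as an oriented manifold, to a rational surface.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{T:converse} gives (1)$\Rightarrow$(2). Theorem \ref{T:existence} gives (2)$\Rightarrow$(1), since $\cO_S^\perp$ contains the ideal sheaf of a point. The formula $b_2^+=2p_g+1$ gives (3)$\Rightarrow$(2).

Assume (2). By Freedman's theorem \cite{Freedman} it suffices to identify the intersection form. If it is odd, it is the form of a blow-up of $\bP^2$. If it is even, then $S$ is minimal, so $10-b_2=K_S^2\ge0$. By Rokhlin's theorem $16$ divides $2-b_2$. Thus $b_2=2$, and the form is that of $\bP^1\times\bP^1$.
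\end{proof}

\section{The case of Dolgachev surfaces}\label{S:dolgachev}

Let $S\to\bP^1$ be a Dolgachev surface of type $(p,q)$: a relatively minimal elliptic surface with $\chi(\cO_S)=1$ and exactly two multiple fibers, of coprime multiplicities $p,q\ge2$. We assume that $S$ is \emph{general}, meaning that the multiple fibers have smooth reduction and all other fibers are integral.

\subsection{The dual orbifold}

The Jacobian fibration $J\to\bP^1$ is a rational elliptic surface with integral fibers. So it is the blow-up of $\bP^2$ in nine distinct points, and the exceptional curves $E_1,\dots,E_9$ are sections. In this section $H$ denotes the pullback of a line in $\bP^2$.

Let $\fB$ be the orbifold line with points of orders $p$ and $q$ under the multiple fibers. Every vector bundle on $\fB$ is a sum of line bundles, and since $p$ and $q$ are coprime, a line bundle is determined by its degree \cite{GL}. Also, $H^2(\fB,\mathbb G_m)=0$ \cite{Poma}.

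The surface $S$ is flat over $\fB$, with integral fibers of genus one. The stack of torsion-free sheaves of rank one and degree zero on these fibers is a $\mathbb G_m$-gerbe over the smooth orbifold $\cJ=J\times_{\bP^1}\fB$. For the corresponding Brauer class $\alpha$, the universal sheaf induces an equivalence
\begin{equation}\label{E:FM}
\DCoh(\cJ,\alpha)\simeq\DCoh(S).
\end{equation}
This is the twisted Fourier--Mukai duality of \cite{Caldararu}. It can be checked \'etale locally on $\fB$, where the fibration has a section and one recovers the equivalence for Weierstrass fibrations \cite{BK}.

Let $\fE_i\cong\fB$ be the preimage of $E_i$ in $\cJ$, and let $\fE=\bigcup\fE_i$. Choose an $\alpha$-twisted line bundle $M_i$ on each $\fE_i$. The normal bundle of $\fE_i$ is the pullback of $\cO_{\bP^1}(-1)$, which has no cohomology. So the $M_i$ are pairwise orthogonal exceptional objects. Under \eqref{E:FM} they become line bundles $L_i$ on $S$, because the sections $E_i$ parametrize invertible sheaves on the fibers.

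Choose an $\alpha$-twisted vector bundle $W$, for instance the transform of a sufficiently ample line bundle on $S$, suitably shifted. For $F\in\DCoh(\cJ,\alpha)$ put $\ch(F)=\ch(F\otimes W^\vee)/\operatorname{rk}W\in H^*(J;\bQ)$ and
\[
r=\ch_0,\qquad d=H\cdot\ch_1,\qquad e=\ch_2-D\cdot\ch_1 ,
\]
where $D\in\bigoplus\bQ E_i$ is chosen so that $e(M_i)=0$ for all $i$.

\begin{lem}\label{L:bogomolov}
The functions $r,d,e$ take values in a discrete subgroup of $\bQ$. There is a constant $c_0$ such that every torsion-free twisted sheaf that is semistable for $\mu=d/r$ satisfies
\[
e\le d^2/(2r)+c_0\,r .
\]
\end{lem}

\begin{proof}
Choose a Galois alteration $g:Y\to\cJ$ from a smooth projective surface on which $\alpha$ is trivial. The three functions can be computed on $Y$, which gives the first claim.

For the second, we may replace the sheaf by its double dual $F$, since this can only increase $e$. The bundle $g^*F$ is semistable for the nef and big class $g^*H$, because its maximal destabilizing subsheaf would be Galois invariant and would descend at the generic point. Bogomolov's inequality for nef polarizations \cite[Thm.~3.2]{Langer} gives $\ch_1^2-2r\ch_2\ge-c_1r^2$, with $c_1$ depending only on $W$. Write $\ch_1=dH+x$ with $x\in\bigoplus\bQ E_i$. Then
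\[
e\le\frac{d^2}{2r}+\frac{x^2}{2r}-D\cdot x+\frac{c_1r}2\le\frac{d^2}{2r}+\frac{(c_1-D^2)\,r}{2},
\]
since $(x-rD)^2\le0$.
\end{proof}

\subsection{A stability condition on the quotient}

Call a twisted sheaf \emph{contracted} if it is supported on the union of $\fE$ and a finite set, or equivalently if $r=d=0$. Contracted sheaves have HN filtrations for the slope $\nu$ given by $e$ divided by the total multiplicity along $\fE$. Sheaves of finite length have $\nu=+\infty$.

A $\nu$-stable sheaf $F$ of finite slope is scheme-theoretically supported on some $\fE_i$, because $F(-\fE_i)$ is stable of larger slope when $F$ is supported there. So $F$ is the tensor product of $M_i$ with a line bundle on $\fB$. In particular, the $\nu$-semistable sheaves of slope zero form the category $\cM$ of direct sums of the $M_i$.

Let $\cF_0$ be the category of contracted sheaves with all HN slopes $\nu<0$. Writing $F_{\mathrm{tors}}$ for the torsion subsheaf, put
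\begin{align*}
\cT&=\{F:\Hom(F,\cF_0)=0\text{ and }F/F_{\mathrm{tors}}\text{ has all HN slopes }\mu>0\},\\
\cF&=\{F:F_{\mathrm{tors}}\in\cF_0\text{ and }F/F_{\mathrm{tors}}\text{ has all HN slopes }\mu\le0\}.
\end{align*}

\begin{lem}
The pair $(\cT,\cF)$ is a torsion pair in $\Coh(\cJ,\alpha)$.
\end{lem}

\begin{proof}
Clearly $\Hom(\cT,\cF)=0$. Given $F$, let $F_+\subset F$ be the preimage of the part of $F/F_{\mathrm{tors}}$ with slopes $\mu>0$, and let $I$ be the ideal of $\fE$. Since $I$ has positive degree on each $\fE_i$, for $k\gg0$ neither $F_+\otimes I^k$ nor its quotient $I^kF_+$ has a nonzero map to an object of $\cF_0$. Let $T\subset F_+$ be the preimage of the part of the contracted sheaf $F_+/I^kF_+$ with slopes $\nu\ge0$. Then $T\in\cT$ and $F/T\in\cF$.
\end{proof}

\begin{thm}\label{T:dolgachev}
The category $\cR=\langle L_1,\dots,L_9\rangle^\perp\subset\DCoh(S)$ has numerical rank $3$ and admits a stability condition. Hence $\DCoh(S)=\langle\cR,L_1,\dots,L_9\rangle$ is polarizable.
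\end{thm}

\begin{proof}
The numerical Grothendieck group of $S$ has rank $12$, which gives the first claim. Let $\cA=\langle\cF[1],\cT\rangle$ be the tilted heart. Fix a rational number $a>c_0$ and put
\[
Z=-e+a\,r+i\,d .
\]

\medskip
\emph{Positivity}: Every $A\in\cA$ has $d(A)\ge0$. Suppose that $d(A)=0$. Then $H^0(A)$ is contracted with slopes $\nu\ge0$, and $H^{-1}(A)$ is an extension of a $\mu$-semistable torsion-free sheaf of slope zero by an object of $\cF_0$. By Lemma \ref{L:bogomolov}, $Z(A)\in\bR_{\le0}$, and $Z(A)=0$ exactly when $A\in\cM$.

It follows that $\cM$ is a Serre subcategory of $\cA$. The objects whose $\cA$-cohomology lies in $\cM$ form the subcategory $\langle M_1,\dots,M_9\rangle$. So the Verdier quotient by this subcategory, which is equivalent to $\cR$, has a bounded t-structure with heart $\cA/\cM$ \cite[\S3]{CR}. The function $Z$ descends to a stability function on $\cA/\cM$.

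\medskip
\emph{The heart $\cA/\cM$ is noetherian}: An ascending chain of subobjects in $\cA/\cM$ lifts to a chain $K_1\subset K_2\subset\cdots\subset A$ in $\cA$. The numbers $d(K_j)$ are bounded and discrete, so they stabilize. Dividing by one of the $K_j$, we may assume that $d(K_j)=0$ for all $j$. Put $G_j=H^{-1}(A/K_j)\in\cF$ and consider
\[
0\to H^{-1}(K_j)\to H^{-1}(A)\to G_j\to H^0(K_j)\to H^0(A).
\]
For $j\gg0$ the first term and the image of the last map are independent of $j$. So $G_j$ contains a fixed sheaf $G$ with contracted quotient, and $-Z(K_j)$ equals $e(G_j)$ plus a constant.

The ranks and degrees of the HN factors of $G_j/(G_j)_{\mathrm{tors}}$ are those of $G/G_{\mathrm{tors}}$, and $e((G_j)_{\mathrm{tors}})\le0$. By Lemma \ref{L:bogomolov}, $e(G_j)$ is bounded above. The sequence $-Z(K_j)$ is therefore nondecreasing, discrete and bounded. It stabilizes, and then $K_{j+1}/K_j\in\cM$.

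\medskip
\emph{Conclusion}: A stability function on a noetherian heart whose imaginary part is discrete has the HN property \cite[Prop.~4.10]{MS}. The image of $Z$ is a lattice of rank two in $\bC$, and the support property with respect to this lattice is automatic.
\end{proof}

By \cite[Thm.~3]{HLJR}, this decomposition also comes from a quasi-convergent path, for a suitable lattice.

\end{document}
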